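\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A universal variational formula for the maximum of\\ renewal shot noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the convolution of an arbitrary nonincreasing response function with an
arbitrary renewal counting process or inverse subordinator. Its supremum over an
interval, and every upper quantile of that supremum, is given by an explicit
variational formula. The error is a factor $1\pm\eps$ and a multiple of a mean
term, the multiple depending on $\eps$ only. We deduce a necessary and sufficient
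condition for sample continuity, a necessary and sufficient condition for
functional convergence, and a law of the iterated logarithm for small and large
times. No regular variation or moment assumption is made.
\end{abstract}

\section{Introduction}

\subsection{A brief survey of renewal shot noise and its scaling limits}

Let $S_0=0$ and $S_n=\xi_1+\dots+\xi_n$, where the $\xi_k$ are independent copies
of a nonnegative random variable $\xi$. The renewal shot noise with response $h$ is
\[
X(t)=\sum_{k\ge0}h(t-S_k)\1_{\{S_k\le t\}},\qquad t\ge0 .
\]
Suppose that $\PP\{\xi>t\}$ and $h(t)$ vary regularly with indices
$-\alpha\in(-1,0)$ and $\beta$. The scaling limit of $X$ is then the fractionally
integrated inverse stable subordinator
$Y_{\alpha,\beta}(u)=\int_{[0,u]}(u-y)^\beta\dd W_\alpha(y)$, where $W_\alpha$ is
the inverse of the subordinator with Laplace exponent
$\Gamma(1-\alpha)\lambda^\alpha$; see \cite{I,IMM,IKMS}. Iksanov, Kabluchko,
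Marynych and Shevchenko \cite{IKMS} described two regimes.
\begin{itemize}
\item[(I)] If $\beta>-\alpha$, convergence holds in the Skorokhod space, so maxima
converge too. The limit is H\"older continuous, and at zero and at infinity
\begin{equation}\label{cab}
\limsup\frac{Y_{\alpha,\beta}(u)}{u^{\alpha+\beta}(\log|\log u|)^{1-\alpha}}
=c_{\alpha,\beta}:=\frac1{\Gamma(1-\alpha)(\alpha+\beta)^\alpha(1-\alpha)^{1-\alpha}}
\quad\text{a.s.}
\end{equation}
\item[(II)] If $\beta\le-\alpha$, the limit has unbounded paths, and only the
finite-dimensional distributions converge.
\end{itemize}
This leaves open how large the maximum of $X$ is in regime (II). It also leaves
open what separates the two regimes when power functions are abandoned, for the
proofs use regular variation, self-similarity, and Rivero's tail asymptotics for
exponential functionals \cite{Riv}. Both are cases of a single problem:
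\emph{find the size of the supremum in terms of the inter-shot law and the
response}. We solve it for all inter-shot laws, all subordinators and all
nonincreasing responses. (For a nonnegative nondecreasing response the paths are
monotone, and the supremum is the terminal value.)

Several special cases are classical. Constant and indicator responses lead to the
law of the iterated logarithm and the modulus of continuity of an inverse
subordinator, due to Hawkes \cite{Haw} and Fristedt and Pruitt \cite{FP1,FP2}.
Extremes of shot noise were studied under specific distributional assumptions in
\cite{DO,HT,McC}. When the variance is finite, centered convolutions can be treated
by Brownian approximation, as in \cite{IJ}. In continuous time, the processes
considered here are families of additive functionals of a L\'evy process, indexed
by translations. For local times, continuity of such a family is characterized by
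the Barlow--Hawkes criterion \cite{Bar}. For other kernels, sufficient conditions
for Brownian motion and symmetric processes were found by Bass and Khoshnevisan
\cite{BK} and Marcus and Rosen \cite{MR}. We know of no earlier necessary and
sufficient condition for general subordinators and singular kernels.

\subsection{Definition of the model and of the variational problem}

We treat two cases at once. Either $\T=[0,\infty)$ and $(D_s)_{s\in\T}$ is a
subordinator without killing, or $\T=\{0,1,\dots\}$ and $D_n=S_n$. Integrals over
subsets of $\T$ are taken with respect to Lebesgue measure or counting measure,
respectively. We exclude $D\equiv0$ and put
\[
\Phi(\lambda)=-\log\E e^{-\lambda D_1},\qquad
L(u)=\int_\T\1_{\{D_s\le u\}}\dd s,\qquad U(u)=\E L(u).
\]
A \emph{response} is a right-continuous nonincreasing function
$h:[0,\infty)\to[0,\infty]$ that is finite on $(0,\infty)$. Set
\[
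Y(u)=\int_{[0,u]}h(u-y)\dd L(y),\qquad M(T)=\sup_{0\le u\le T}Y(u).
\]
In discrete time $Y=X$. In continuous time $L$ is the inverse subordinator, and
$Y_{\alpha,\beta}$ with $\beta\le0$ is an example.

Two functions derived from $\Phi$ enter the answer:
\[
G(r)=\int_{[0,\infty)}e^{-y/r}\dd U(y),\qquad
J(v)=\sup_{\lambda\ge0}\big(v\Phi(\lambda)-\lambda\big),\qquad r>0,\ v\ge0 .
\]
Here $G(r)=1/\Phi(1/r)$ in continuous time and $G(r)=1/(1-e^{-\Phi(1/r)})$ in
discrete time. We put $G(0)=U(0)$; this vanishes exactly when $D$ is a strictly
increasing subordinator. Call a measurable function $v:(0,T]\to[0,\infty)$
\emph{$(T,p)$-admissible} if
\begin{equation}\label{adm}
\int_r^TJ(v(y))\dd y\le p+\log\frac{G(T)}{G(r)}\qquad\text{for all }r\in(0,T).
\end{equation}
Define
\begin{equation}\label{V}
V(T,p)=\sup_{v\ (T,p)\text{-admissible}}\ \int_0^Th(y)v(y)\dd y,
\qquad \mu(T)=\int_{[0,T]}h\dd U .
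\end{equation}
To interpret \eqref{V}, look backwards from the point where the maximum is
attained. Then $v(y)$ is the density of shots of age $y$, and $J(v(y))\dd y$ is its
large deviation cost. At resolution $r$ there are about $G(T)/G(r)$ places to look
from, and this limits the cost that can be spent on ages exceeding $r$.

With one constraint in place of \eqref{adm} we obtain an Orlicz norm. Let
$\Psi=\Phi^{-1}$, with $\Psi=\infty$ on $[\Phi(\infty),\infty)$. The convex functions
$\Psi$ and $J$ are conjugate, and for $f\ge0$
\begin{equation}\label{norm}
\|f\|_p:=\sup\Big\{\int_0^\infty fv:\ \int_0^\infty J(v)\le p\Big\}
=\inf_{\theta>0}\frac1\theta\Big(p+\int_0^\infty\Psi(\theta f(y))\dd y\Big).
\end{equation}
The second equality is the identity of the Orlicz and Amemiya norms \cite{HM}.

Cumulative constraints such as \eqref{adm} are familiar from the generalized
random energy model \cite{BoKu,CCP} and from time-inhomogeneous branching random
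walks \cite{Mal}, and we borrow the first and second moment scheme used for those
models. The use of an Orlicz norm for distribution-free estimates is in the spirit
of Lata{\l}a \cite{Lat}, and Lemma \ref{low} is a relative of the lower tail
estimates of Jain and Pruitt \cite{JP}. The difficulty here is that the model has
no tree and no preferred scale, and that the constants must not depend on the model.

Section \ref{main} states the results. Section \ref{distr} contains the
distributional estimates on which they rest. The proofs occupy Sections
\ref{pmain}--\ref{pappl}, and two deterministic lemmas are placed in the Appendix.

\section{Main results}\label{main}

\subsection{The maximum}

Denote the upper quantiles of the maximum by
$Q(T,p)=\inf\{a\ge0:\PP\{M(T)>a\}\le e^{-p}\}$.

\begin{thm}\label{max}
For each $\eps\in(0,1/2)$ there is a constant $C_\eps$, depending only on $\eps$,
such that the following holds for all $D$, all responses $h$ and all $T>0$. If
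$V(T,1)+\mu(T)=\infty$, then $M(T)=\infty$ a.s. Otherwise, for all $p\ge1$,
\begin{equation}\label{sharp}
|Q(T,p)-V(T,p)|\le\eps V(T,p)+C_\eps\mu(T),\qquad Q(T,p)\ge\mu(T)/2,
\end{equation}
and
\begin{equation}\label{lowtail}
\PP\{M(T)<(1-\eps)V(T,1)-C_\eps\mu(T)\}\le\eps .
\end{equation}
\end{thm}

\begin{cor}\label{moments}
{\rm(a)} There is an absolute constant $C$ such that, for all $p\ge1$,
\[
C^{-1}\big(V(T,p)+\mu(T)\big)\le\big(\E M(T)^p\big)^{1/p}\le C\big(V(T,p)+\mu(T)\big).
\]
{\rm(b)} Along any sequence of triples $(D,h,T)$ with $V(T,1)<\infty$ and
$\mu(T)/V(T,1)\to0$, we have $M(T)/V(T,1)\to1$ in probability.
\end{cor}

When $\mu$ and $V$ are comparable, the theorem gives the order of the maximum but
not the constant. An error of order $\mu$ cannot be avoided: in regime (I) the ratio
$M(T)/\mu(T)$ has a nondegenerate limit law.

\subsection{Sample path properties}

\begin{thm}\label{cont}
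Let $D$ be a strictly increasing subordinator. Define $r_n$ by
$\Phi(1/r_n)=e^{2^n-1}\Phi(1)$, and put
\[
\Sigma=\sum_{n\ge0}\ \inf_{\theta>0}\frac1\theta
\Big(2^n+\int_{r_{n+1}}^{r_n}\Phi^{-1}(\theta h(y))\dd y\Big).
\]
If $\Sigma<\infty$, then $Y$ is a.s.\ finite and continuous on $[0,\infty)$. If
$\Sigma=\infty$, then a.s.\ $Y=\infty$ on a dense $G_\delta$ subset of the closed
range of $D$.
\end{thm}

\begin{rem}
For $L=W_\alpha$ we have $r_n=e^{-(2^n-1)/\alpha}$, and the criterion becomes
\[
\sum_{n\ge0}2^{n(1-\alpha)}\Big(\int_{r_{n+1}}^{r_n}h(y)^{1/\alpha}\dd y\Big)^\alpha<\infty .
\]
For $h(y)=y^\beta$ this is the condition $\beta>-\alpha$ of \cite{IKMS}. Finiteness
of the mean term is not sufficient for continuity: the response
$\sum_{n\ge1}n^{-2}r_n^{-\alpha}\1_{[0,r_n)}$ has $\mu(1)<\infty$ and $\Sigma=\infty$.
\end{rem}

\begin{thm}\label{lil}
Suppose that $h\not\equiv0$ and $V(1,1)+\mu(1)<\infty$. Put
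$b(u)=V(u,\log|\log G(u)|)$. There is an absolute constant $C$ such that
\[
C^{-1}\le\limsup\frac{Y(u)}{b(u)+\mu(u)}\le C\quad\text{a.s.}
\]
If $\mu(u)=o(b(u))$, then $\limsup Y(u)/b(u)=1$ a.s. These statements hold as
$u\to\infty$ and, if $D$ is a strictly increasing subordinator, also as $u\to0+$.
\end{thm}

\subsection{Scaling limits and heavy-tailed shot noise}

Since the constants above are universal, they apply to triangular arrays. We write
$\Rightarrow$ for weak convergence in $D[0,\infty)$ with the $J_1$-topology.

\begin{thm}\label{flt}
Let $(D^{(n)},h_n)$ be a sequence of models, with processes $L_n$ and $Y_n$. Let
$(D,h)$ be as in Theorem \ref{cont}, with $\Sigma<\infty$. Suppose that
$a_nL_n\Rightarrow L$ for some $a_n>0$, and that $h_n\to h$ at all positive
continuity points of $h$. Let $V_{n,\delta}$ and $\mu_{n,\delta}$ be the quantities
\eqref{V} for $D^{(n)}$ and the response $(h_n-h_n(\delta))_+$. Then
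$a_nY_n\Rightarrow Y$ if and only if
\begin{equation}\label{tight}
\lim_{\delta\to0+}\limsup_{n\to\infty}a_n\big(V_{n,\delta}(1,1)+\mu_{n,\delta}(1)\big)=0 .
\end{equation}
\end{thm}

Finally we return to the setting of \cite{IKMS}. Part (a) below is the analogue of
\eqref{cab} for the shot noise itself. Part (b) determines the maximum below the
threshold, where no functional limit theorem is available.

\begin{cor}\label{heavy}
Let $\PP\{\xi>t\}$ vary regularly at $\infty$ with index $-\alpha\in(-1,0)$. Let $h$
be a bounded response that varies regularly at $\infty$ with index $\beta\le0$.

{\rm(a)} If $\beta>-\alpha$, then
\[
\limsup_{t\to\infty}\frac{\PP\{\xi>t/\log\log t\}}{h(t)\log\log t}\,X(t)
=c_{\alpha,\beta}\quad\text{a.s.}
\]

{\rm(b)} If $\beta<-\alpha$ and $\|h\|_p\to\infty$ as $p\to\infty$, then
\[
\lim_{t\to\infty}\frac{\max_{s\le t}X(s)}{\|h\|_{\alpha\log t}}=1\quad\text{a.s.}
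\]
\end{cor}

\begin{rem}\label{examples}
In case (b) the answer depends on the \emph{left} tail of $\xi$. Write
$p=\alpha\log t$. Then a.s.\ the maximum is asymptotic to
\begin{itemize}
\item $c_{\alpha,0}\big(\int_0^\infty h^{1/\alpha}\big)^\alpha p^{1-\alpha}$, if
$\Phi(\lambda)=\Gamma(1-\alpha)\lambda^\alpha$;
\item $\|y\mapsto y^\beta\|_1\,p^{1+\beta}$, if $\xi$ is bounded away from zero,
$h(y)\sim y^\beta$ and $\beta>-1$;
\item $h(0)p/(\gamma\log p)$, if $\PP\{\xi\le x\}=x^{\gamma+o(1)}$ as $x\to0+$ for
some $\gamma>0$.
\end{itemize}
\end{rem}

\section{Distributional properties of $L$ and $M$}\label{distr}

Below, $C$ denotes absolute constants, and $c_\eps$, $C_\eps$, $K_\eps$, $p_\eps$
denote positive constants depending only on $\eps\in(0,1/2)$. Put $\iota=0$ in
continuous time and $\iota=1$ in discrete time. The symbols $\lfloor s\rfloor_\T$ and
$\lceil s\rceil_\T$ denote rounding down and up to an element of $\T$. The process
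\emph{restarted} at a stopping time $\sigma$ is $D_{\sigma+\cdot}-D_\sigma$.

The function $G$ is continuous, strictly increasing and unbounded. For $a\ge1$,
\begin{equation}\label{G}
G(ar)\le aG(r),\qquad G(r)\ge\max\{\iota,1/\Phi(1/r)\},\qquad
G(r)/2\le U(r)\le eG(r).
\end{equation}
The first inequality holds because $1/G(1/\lambda)$ is concave in $\lambda$. The
bound $G\le2U$ holds because no interval of length $r$ has $U$-measure exceeding
$U(r)$. Markov's inequality gives
\begin{equation}\label{cher}
\PP\{L(x)>s\}\le\PP\{D_s\le x\}\le e^{\lambda x-s\Phi(\lambda)},\qquad s\in\T,\ \lambda\ge0 .
\end{equation}
A subscript on $Y$ or $M$ indicates that $h$ is replaced by another nonnegative
function. For nonincreasing $f$,
\begin{equation}\label{back}
M_f(T)=\sup\{A_f(s):s\in\T,\ D_s\le T\},\qquad
A_f(s):=\int_{[0,s]}f(D_s-D_w)\dd w .
\end{equation}
Indeed, $A_f(s)\le Y_f(D_s)$, and $\int_{[0,s]}f(u-D_w)\dd w\le A_f(s)$ whenever
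$D_s\le u$.

\begin{lemma}\label{nbu}
We have $\E M(T)\ge\mu(T)$, and for $a,b\ge0$
\begin{equation}\label{sub}
\PP\{M(T)>a+b\}\le\PP\{M(T)>a\}\,\PP\{M(T)>b\}.
\end{equation}
\end{lemma}

\begin{proof}
In discrete time let $n$ be the last index with $S_n\le T$. Given $n$, the variables
$\xi_1,\dots,\xi_n$ are exchangeable. So $A_h(n)$ has the law of
$\sum_{j\le n}h(S_j)$, whose mean is $\mu(T)$. In continuous time let $n$ be the last
index with $D_{n\delta}\le T$. Then
$A_h(n\delta)\ge\delta\sum_{j=1}^nh(D_{n\delta}-D_{(n-j)\delta})$. By exchangeability,
the mean of the right side is at least
$\int_\delta^\infty\E h(D_s)\1_{\{D_s\le T\}}\dd s$. Let $\delta\to0$.

For \eqref{sub} put $\sigma=\inf\{s:D_s\le T,\ A_h(s)>a\}$, so that
$\{\sigma<\infty\}=\{M(T)>a\}$. Let $s\ge\sigma$ and $D_s\le T$. Since $h$ is
nonincreasing, the part of the integral $A_h(s)$ over $[0,\sigma)$ is at most $a$. The
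rest is at most the value of $M(T)$ for the process restarted at $\sigma$.
\end{proof}

By \eqref{sub}, either $M(T)=\infty$ a.s.\ or $M(T)$ has an exponentially small tail.
Also $\PP\{M(T)>jQ(T,p)\}\le e^{-jp}$ for positive integers $j$. Hence, for $p\ge1$,
\begin{equation}\label{quant}
\begin{gathered}
Q(T,p)\le\lceil p\rceil Q(T,1),\qquad \mu(T)\le\E M(T)\le2Q(T,1),\\
Q(T,p)/e\le(\E M(T)^p)^{1/p}\le3Q(T,p).
\end{gathered}
\end{equation}

\begin{lemma}\label{pass}
Fix $r>0$. Put $\sigma_0=0$ and $\sigma_{i+1}=\inf\{s:D_s-D_{\sigma_i}>r\}$. For $R>0$,
$N\in\T$, $p\ge1$ and integers $K\ge1$:
\begin{itemize}
\item[\rm(a)] $\PP\{D_{\sigma_K}>R\}\le5KG(r)/G(R)$;
\item[\rm(b)] $\E\,\#\{i\ge0:\sigma_i\le N\}\le1+N/U(r)$;
\item[\rm(c)] $\E M(R)\le\E M(r)\,U(R+r)/U(r)$;
\item[\rm(d)] $\PP\{M(R)<Q(r,p)\}\le\exp(-Ke^{-p})+5KG(r)/G(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
The pieces of the path between consecutive $\sigma_i$ are i.i.d., and
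$\E\sigma_1=U(r)$. Let $M^{(i)}$ refer to the process restarted at $\sigma_i$.

(a) Splitting $G(R)=\E\int_\T e^{-D_s/R}\dd s$ at $\sigma_1$ gives
$\E(1-e^{-D_{\sigma_1}/R})\le U(r)/G(R)$. Now use subadditivity of $1-e^{-x}$,
Markov's inequality and \eqref{G}.

(b) The first $\sigma_i$ exceeding $N$ is at most $N$ plus the passage time over $r$ of
the process restarted at $N$. Apply Wald's identity.

(c) Let $n$ be the first index with $D_{\sigma_n}>R$. Splitting the integral in
\eqref{back} at the $\sigma_i$ gives $M(R)\le\sum_{i<n}M^{(i)}(r)$. Also
$\sigma_n\le L(R+r)$. Apply Wald's identity twice.

(d) On $\{D_{\sigma_K}\le R\}$ we have $M(R)\ge\max_{i<K}M^{(i)}(r)$, and
$\PP\{M(r)\ge Q(r,p)\}\ge e^{-p}$.
\end{proof}

The next two lemmas are a uniform version of Cram\'er's theorem.

\begin{lemma}\label{mgf}
For all $a\ge0$ and $x>0$,
\[
\log\E e^{(1-\eps)aL(x)}\le x\Psi(a)+C_\eps aG(x).
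\]
\end{lemma}

\begin{proof}
Inequality \eqref{sub} with $h\equiv1$ applies to $L(x)$. Integrating it gives
$\E L(x)^j\le j!\,U(x)^j$ by induction. So if $aU(x)\le1/2$, then
$\log\E e^{aL(x)}\le2aU(x)$.

Let $aU(x)>1/2$ and $\lambda=\Psi(a)<\infty$. By \eqref{cher}, $aL(x)$ is
stochastically smaller than $\lambda x+a\iota$ plus a standard exponential variable.
The left side is therefore at most $\lambda x+a\iota+\log(1/\eps)$. The last two terms
are at most $C_\eps aG(x)$.
\end{proof}

\begin{lemma}\label{low}
There is $K_\eps$ with the following property. If $x>0$, $v\ge0$ and
$\max\{K_\eps,xJ(v)\}\le c<\infty$, then some $s\in\T$ satisfies
\[
(1-\eps)^3xv-K_\eps\iota\le s\le xv,\qquad
\PP\{D_s\le(1-\eps)x\}\ge e^{-(1-\eps)c}.
\]
\end{lemma}

\begin{proof}
Put $n=\lceil2/\eps\rceil$, $t=\lfloor(1-\eps)^2xv/n\rfloor_\T$ and
$(z_0,k_0)=(1-\eps)(x,c)/n$. By the definition of $J$,
\begin{equation}\label{lap}
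\E e^{-\lambda D_t}\ge e^{-(1-\eps)(k_0+\lambda z_0)}\qquad\text{for all }\lambda\ge0 .
\end{equation}
We claim that $(z_0,k_0)$ lies in the convex hull of
$\mathcal C=\{(z,k):\PP\{D_t\le z\}\ge e^{-k}\}$.

Suppose not. Since $\mathcal C$ is stable under increasing either coordinate, there is
a nonzero pair $(\lambda,\kappa)$ with $\lambda\ge0$ and $\kappa\in\{0,1\}$ such that
$\lambda z+\kappa k\ge\lambda z_0+\kappa k_0$ on $\mathcal C$. If $\kappa=0$, then
$D_t\ge z_0$ a.s., which contradicts \eqref{lap} for large arguments. If $\kappa=1$,
then $\PP\{D_t\le z\}\le e^{\lambda z-\gamma}$ for all $z$, where
$\gamma=k_0+\lambda z_0$. This forces $\lambda>0$, and
\[
\E e^{-\lambda D_t}=\int_0^\infty\lambda e^{-\lambda z}\PP\{D_t\le z\}\dd z
\le(1+\gamma)e^{-\gamma}.
\]
With \eqref{lap} we get $e^{\eps\gamma}\le1+\gamma$. This is false for large $K_\eps$,
because $\gamma\ge K_\eps/(2n)$. The claim follows.

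By Carath\'eodory's theorem, $(z_0,k_0)=\sum_{l=1}^3\omega_l(z_l,k_l)$ with
$(z_l,k_l)\in\mathcal C$ and probability weights $\omega_l$. Take
$n'=\sum_l\lfloor n\omega_l\rfloor\ge n-2$ consecutive increments of $D$ of duration $t$.
For each $l$, require $\lfloor n\omega_l\rfloor$ prescribed ones among them to be at
most $z_l$. This gives $\PP\{D_{n't}\le nz_0\}\ge e^{-nk_0}$, and $s=n't$ has the
stated properties.
\end{proof}

\section{Proofs of Theorem \ref{max} and Corollary \ref{moments}}\label{pmain}

Fix $T$, and write $\mu=\mu(T)$ and $H(r)=\log(G(T)/G(r))$. Lemma \ref{nbu} and
\eqref{quant} show that $Q(T,p)\ge\mu/2$, and that $M(T)=\infty$ a.s.\ if $\mu=\infty$.
So let $\mu<\infty$.

In Steps 1 and 2 we may replace $h$ by $(h\wedge j)\1_{\{h>1/j\}}$ and then let
$j\to\infty$, because $M$, $V$ and $\mu$ converge monotonically. Lemma \ref{part} then
provides points $T=x_0>x_1>\cdots$ and numbers $q_m=h(x_{m+1})$ such that
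\begin{equation}\label{grid}
h\ge(1-\eps)q_m\ \text{on }[0,x_m),\qquad G(x_m)\le eG(x_{m+1}),\qquad
\sum_mq_mG(x_m)\le C_\eps\mu .
\end{equation}
Put $d_m=x_m-x_{m+1}$, $H_m=H(x_m)$ and $I_m=[x_{m+1},x_m)$, and add the point $T$ to
$I_0$. Let $n$ be the index of the last interval if there are finitely many, and an
arbitrary index otherwise. In Steps 1 and 2 all indices run from $0$ to $n$.

\medskip\noindent{\sc Step 1.} \emph{For $p\ge p_\eps$ we have
$Q(T,p)\le(1-\eps)^{-3}V(T,p)+C_\eps\mu$.}

Put $\bar h=\sum_mq_m\1_{I_m}$, so that $\bar h\ge h$ on $[x_{n+1},T]$. If there are
infinitely many intervals, then $L$ is continuous and $x_{n+1}\to0$. In either case it
suffices to bound the quantile of $M_{\bar h}(T)$ uniformly in $n$.

Consider the problem of maximizing $\sum_mq_md_mv_m$ over $v_m\ge0$, subject to
\[
\sum_{i\le m}d_iJ(v_i)\le p+H_m\qquad\text{for all }m .
\]
A feasible vector defines an admissible step function. So the value is at most
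$V(T,p)/(1-\eps)$, which is finite by Lemma \ref{Vprop}(c). The zero vector is strictly
feasible, so Lagrange multipliers $\pi_m\ge0$ exist. Put $w_i=\sum_{m\ge i}\pi_m$, and
increase $\pi_n$ slightly to make every $w_i$ positive. Since
$\sup_v(qv-wJ(v))=w\Psi(q/w)$ is nonincreasing in $w$, we obtain, with $a_i=q_i/w_i$
and arbitrarily small $\eta>0$,
\begin{equation}\label{dual}
\sum_m\pi_m(p+H_m)+\sum_iw_id_i\Psi(a_i)\le V(T,p)/(1-\eps)+\eta .
\end{equation}

Let $f_m=\sum_{i\le m}a_i\1_{I_i}$, so that $\bar h=\sum_m\pi_mf_m$. The sequence $a_i$
is nondecreasing. Hence $g_m(y)=f_m(x_{m+1}+y)$ is nonincreasing, with $g_m(0)=a_m$.
The process $Y_{f_m}$ is $Y_{g_m}$ delayed by $x_{m+1}$, and therefore
\[
M_{\bar h}(T)\le\sum_m\pi_mM_{g_m}(T).
\]
Put $N=\lceil(p+2)G(T)\rceil_\T$. By \eqref{G} and \eqref{cher},
$\PP\{L(T)>N\}\le e^{-p-1}$. Put $\delta_m=\lfloor G(x_m)\rfloor_\T\ge G(x_m)/2$. For
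$s'\le s$ we have $A_{g_m}(s)\le A_{g_m}(s')+a_m(s-s')$. So on $\{L(T)\le N\}$, by
\eqref{back},
\[
M_{g_m}(T)\le A_m^*+a_m\delta_m,\qquad
A_m^*:=\max_{0\le k\le N/\delta_m}A_{g_m}(k\delta_m).
\]
The maximum is over at most $(2p+7)e^{H_m}$ terms.

By time reversal, each term is stochastically smaller than $\int_\T g_m(D_s)\dd s$.
The process $D$ crosses the intervals of constancy of $g_m$ one after another. Given
the past, the time it spends in an interval of length $d_i$ is stochastically smaller
than $L(d_i)$. Lemma \ref{mgf} thus yields
\[
\log\E\exp\Big((1-\eps)\int_\T g_m(D_s)\dd s\Big)\le
\Lambda_m:=\sum_{i\le m}\big(d_i\Psi(a_i)+C_\eps a_iG(x_i)\big).
\]
Consequently $Z_m=(1-\eps)A_m^*-\Lambda_m-H_m$ satisfies $\E e^{Z_m}\le2p+7$. By
convexity, the average $w_0^{-1}\sum_m\pi_mZ_m$ satisfies the same bound. So for
$p\ge p_\eps$, with probability at least $1-e^{-p-1}$,
\[
\sum_m\pi_mZ_m\le w_0\big(p+1+\log(2p+7)\big)\le w_0\,p/(1-\eps).
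\]
Note that
$\sum_m\pi_m\Lambda_m=\sum_iw_id_i\Psi(a_i)+C_\eps\sum_iq_iG(x_i)$ and
$\pi_ma_m\delta_m\le q_mG(x_m)$. Combining these facts with \eqref{dual} and
\eqref{grid}, we find that with probability at least $1-2e^{-p-1}\ge1-e^{-p}$,
\[
(1-\eps)M_{\bar h}(T)\le(1-\eps)^{-2}V(T,p)+2\eta+C_\eps\mu .
\]
Let $\eta\to0$.

\medskip\noindent{\sc Step 2.} \emph{For $p\ge p_\eps$ we have
$Q(T,p)\ge(1-\eps)^4V(T,p)-C_\eps\mu$.}

Let $v$ be $(T,p)$-admissible. Let $v_m$ be its average over $I_m$, and let
$c_m=\int_{I_m}J(v)$. By Jensen's inequality, Lemma \ref{Vprop}(a), \eqref{adm} and
\eqref{grid},
\begin{equation}\label{costs}
d_mJ(v_m)\le c_m,\qquad d_mv_m\le(1+c_m)G(x_m),\qquad\sum_{i\le m}c_i\le p+H_m+1 .
\end{equation}
If $c_m\ge K_\eps$, let $s_m$ be given by Lemma \ref{low} for $(d_m,v_m,c_m)$.
Otherwise put $s_m=0$. In both cases
\[
P_m:=\PP\{D_{s_m}\le(1-\eps)d_m\}\ge e^{-(1-\eps)c_m},\qquad
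(1-\eps)^3d_mv_m-C_\eps G(x_m)\le s_m\le d_mv_m .
\]
By \eqref{grid},
\begin{equation}\label{ystar}
y_*:=(1-\eps)\sum_mq_ms_m\ge(1-\eps)^4\sum_mq_md_mv_m-C_\eps\mu .
\end{equation}

Put $\tau_m=\sum_{i\ge m}s_i$ and $\tau_{n+1}=0$. Then $\tau_m\le\int_0^{x_m}v$. By
Lemma \ref{Vprop}(c), there is $N\in\T$ with $0<N\le CpG(T)$ and
\begin{equation}\label{tau}
\tau_m\le N(1+H_m)e^{-H_m}\qquad\text{for all }m .
\end{equation}
For $t\in\T\cap[N,2N)$ define
\[
E_t=\bigcap_m\big\{D_{t-\tau_{m+1}}-D_{t-\tau_m}\le(1-\eps)d_m\big\}.
\]
This event has probability $P=\prod_mP_m>0$. On $E_t$ we have
$D_t-D_w\le(1-\eps)x_m$ for $w\in[t-\tau_m,t]$. So by \eqref{grid},
\begin{equation}\label{onE}
\int_{(t-\tau_0,t]}h(D_t-D_w)\dd w\ge y_*,\qquad D_t-D_{t-\tau_0}\le(1-\eps)T .
\end{equation}

Let $0\le z<N$. Those constraints in $E_{t+z}$ for which $\tau_m\le z$ involve only
increments after time $t$, so they are independent of $E_t$. Hence
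\[
\PP(E_t\cap E_{t+z})\le P^2\prod_{m:\,\tau_m>z}P_m^{-1}.
\]
If $m$ is the largest index with $\tau_m>z$, the last product is at most
$e^{(1-\eps)(p+H_m+1)}$ by \eqref{costs}. Moreover, by \eqref{tau},
$(z+\iota)/N\le\tau_m/N\le C_\eps e^{-(1-\eps/2)H_m}$. With
$\kappa=(1-\eps)/(1-\eps/2)<1$ we get
\[
\PP(E_t\cap E_{t+z})\le C_\eps P^2e^{(1-\eps)p}\big(N/(z+\iota)\big)^\kappa .
\]
This bound also holds if there is no such $m$. Thus $Z=\int_{[N,2N)}\1_{E_t}\dd t$
satisfies $\E Z=NP$ and $\E Z^2\le C_\eps e^{(1-\eps)p}N^2P^2$. It follows that
\[
\PP\{Z>0\}\ge c_\eps e^{-(1-\eps)p}.
\]

It remains to move the configuration \eqref{onE} into $[0,T]$. Take the times
$\sigma_i$ of Lemma \ref{pass} with $r=\eps T$. Suppose that $E_t$ occurs and
$\sigma_i\le t-\tau_0<\sigma_{i+1}$. Then $D_t-D_{\sigma_i}\le T$. So by \eqref{back}
and \eqref{onE}, the process restarted at $\sigma_i$ has $M(T)\ge y_*$. By the strong
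Markov property and Lemma \ref{pass}(b),
\[
\PP\{Z>0\}\le\Big(1+\frac{2N}{U(\eps T)}\Big)\PP\{M(T)\ge y_*\}
\le C_\eps\,p\,\PP\{M(T)\ge y_*\}.
\]
For $p\ge p_\eps$ this gives $\PP\{M(T)\ge y_*\}>e^{-p}$, and so $Q(T,p)\ge y_*$. Now
use \eqref{ystar} and $h\le q_m$ on $I_m$. Let $n\to\infty$ if necessary, and take the
supremum over $v$.

In particular, if $V(T,1)=\infty$, then $Q(T,p_\eps)=\infty$, and $M(T)=\infty$ a.s.\ by
\eqref{sub}. From now on let $V(T,1)<\infty$.

\medskip\noindent{\sc Step 3.} \emph{The lower tail, and small $p$.}

Put $K=\lceil e^{p_\eps}\log(2/\eps)\rceil$ and $k=\log(10K/\eps)$. Suppose first that
$H(r)=k$ for some $r>0$. By Lemma \ref{pass}(d),
$\PP\{M(T)<Q(r,p_\eps)\}\le\eps$. Step 2 on $[0,r]$ and Lemma \ref{Vprop}(e) give
\[
Q(r,p_\eps)\ge(1-\eps)^4V(r,1)-C_\eps\mu\ge(1-\eps)^4V(T,1)-C_\eps\mu .
\]
If there is no such $r$, every $(T,1)$-admissible $v$ has $\int J(v)\le1+k$. Then
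$V(T,1)\le C_\eps\mu$ by Lemma \ref{Vprop}(b). In both cases
\begin{equation}\label{lt}
\PP\{M(T)<(1-\eps)^4V(T,1)-C_\eps\mu\}\le\eps .
\end{equation}

Let $1\le p\le p_\eps$. By Lemma \ref{Vprop}(e), the numbers $V(T,1)$, $V(T,p)$ and
$V(T,p_\eps)$ differ by at most $C_\eps\mu$. The bound of Step 1 therefore extends to
such $p$, since $Q(T,p)\le Q(T,p_\eps)$. The bound of Step 2 extends by \eqref{lt},
since $1-\eps>e^{-p}$. Renaming $\eps$ completes the proof of Theorem \ref{max}. \qed

\medskip
Corollary \ref{moments}(a) follows from \eqref{sharp} and \eqref{quant}. Part (b)
follows from \eqref{sharp}, \eqref{lowtail} and the bound
$V(T,p)\le V(T,1)+2p\mu(T)$ of Lemma \ref{Vprop}(e). \qed

\section{Proofs of Theorems \ref{cont} and \ref{lil}}

\begin{proof}[Proof of Theorem \ref{cont}]
Take $T=1$, so that $H(r_n)=2^n-1$. By \eqref{norm},
$\Sigma=\sum_n\|h\1_{(r_{n+1},r_n]}\|_{2^n}$. A $(1,1)$-admissible $v$ has
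$\int_{r_{n+1}}^{r_n}J(v)\le2^{n+1}$. Conversely, if $v_n$ is supported on
$(r_{n+1},r_n]$ and $\int J(v_n)\le2^n$, then $\frac12\sum_nv_n$ is $(1,1)$-admissible.
Since $J(v/2)\le J(v)/2$, we obtain
\[
\Sigma/2\le V(1,1)\le2\Sigma .
\]

Next we show that $\mu(1)\le CV(1,1)$. Define $\rho_j$ by $H(\rho_j)=j$, and put
$d_j=\rho_j-\rho_{j+1}$. By \eqref{G}, $d_j\ge\rho_j/2$. Let $v=G(d_j)/d_j$ on
$(\rho_{j+1},\rho_j]$. Since $\Phi(\lambda)\le(1+\lambda d_j)\Phi(1/d_j)$, the integral
of $J(v)$ over this interval is at most $1$. So $v$ is admissible, and
$V(1,1)\ge\frac12\sum_jh(\rho_j)G(\rho_j)$. On the other hand,
\[
\mu(1)\le\sum_jh(\rho_{j+1})U(\rho_j)\le e^2\sum_jh(\rho_{j+1})G(\rho_{j+1}).
\]
Corollary \ref{moments} now shows that $\E M(1)$ and $\Sigma$ are comparable, with
absolute constants.

If $f$ is a bounded response, then $Y_f$ is continuous by dominated convergence,
because $\mathrm dL$ has no atoms. Let $\Sigma<\infty$. The series associated with
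$h_n=(h-h(r_n))_+$ is at most the $n$-th tail of $\Sigma$. So $\E M_{h_n}(1)\to0$, and
by Lemma \ref{pass}(c) the same holds on every $[0,T]$. As $M_{h_n}(T)$ decreases in
$n$, it tends to zero a.s. Thus $Y$ is the locally uniform limit of the continuous
functions $Y_{h\wedge h(r_n)}$.

Let $\Sigma=\infty$. By Lemma \ref{pass}(c) and \eqref{sub}, $M(\delta)=\infty$ a.s.\ for
every $\delta>0$. Apply this, in the form \eqref{back}, to the processes restarted at
rational times. We find that a.s.\ $Y$ is unbounded on every nonempty relatively open
subset of the closed range. Also $Y=\sup_jY_{h\wedge j}$ is lower semicontinuous. So
each set $\{Y>j\}$ meets the closed range in a dense, relatively open subset, and
Baire's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lil}]
By Lemma \ref{pass}(c) and Theorem \ref{max}, the quantities $\mu(T)$, $V(T,p)$ and
$Q(T,p)$ are finite for all $T$, and $Q(T,p)\ge\mu(T)/2>0$. Write
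$p(u)=\log|\log G(u)|$.

\smallskip\noindent{\sc Upper bound.}
Define $T_j$ by $G(T_j)=e^j$, where $j\to+\infty$ for large times and $j\to-\infty$ for
small times. Put $p_j=(1+\eps)\log|j|$. By \eqref{quant}, \eqref{G} and Lemma
\ref{pass}(c),
\[
Q(T_{j+1},p_j)\le Cp_j\E M(T_{j+1})\le Cp_j\E M(T_j)\le Cp_jQ(T_j,p_j).
\]
So $[T_j,T_{j+1}]$ splits into at most $C_\eps p_j$ intervals, on each of which the
nondecreasing function $Q(\cdot,p_j)$ varies by a factor of at most $1+\eps$. For each
such interval $I$, monotonicity of $M$ gives
$\PP\{\sup_IM>\sup_IQ(\cdot,p_j)\}\le e^{-p_j}$. The series $\sum p_je^{-p_j}$ converges.
By the Borel--Cantelli lemma, \eqref{sharp} and Lemma \ref{Vprop}(d), a.s.\ for all large
$|j|$ and all $u\in[T_j,T_{j+1}]$,
\[
Y(u)\le(1+\eps)Q(u,p_j)\le(1+C\eps)b(u)+C_\eps\mu(u).
\]
This proves both upper bounds.

\smallskip\noindent{\sc Lower bound.}
Now define $T_j$, for large positive $j$, by $G(T_j)=\exp(j^{1+\eps})$ for large times
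and by $G(T_j)=\exp(-j^{1+\eps})$ for small times. Let $T_j'$ be the smaller of the two
neighbors of $T_j$ in this sequence, and put $R_j=(1-\eps)T_j$. Let $M_j$ be the value
of $M(R_j)$ for the process restarted at the passage time $L(T_j')$. Define
\[
B_j=\{D_{L(T_j')}\le\eps T_j\},\qquad F_j=\{M_j\ge Q(R_j,\log j)\}.
\]
By Lemma \ref{pass}(a), $\sum_j\PP(B_j^c)<\infty$. The event $F_j$ has probability at
least $1/j$, and it is independent of the path up to time $L(T_j')$. The event
$B_j\setminus F_j$ is determined by the path up to time $L(T_j)$. Conditioning in
chronological order gives
\[
\PP\Big(\bigcap_{j=m}^n(B_j\setminus F_j)\Big)\le\prod_{j=m}^n(1-1/j)\to0,
\qquad n\to\infty .
\]
So a.s.\ $B_j\cap F_j$ occurs infinitely often. When it does, there is
$u_j\in[T_j',T_j]$ with $Y(u_j)\ge(1-\eps)Q(R_j,\log j)$.

For large $j$, both $p(u_j)$ and $p(R_j)$ are at most $(1+2\eps)\log j$. By Lemma
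\ref{Vprop}(d), both $b(u_j)$ and $b(R_j)$ are then at most $(1+C\eps)V(R_j,\log j)$.
Also $\mu(u_j)\le2\mu(R_j)$, because
$\mu(2R)-\mu(R)\le h(R)U(R)\le\mu(R)$ for every $R$. Both lower bounds now follow from
\eqref{sharp}.
\end{proof}

\section{Proofs of Theorem \ref{flt}, Corollary \ref{heavy} and Remark \ref{examples}}\label{pappl}

\begin{proof}[Proof of Theorem \ref{flt}]
Let $\delta>0$ run over continuity points of $h$. Let $Y_n^\delta$ and $Y^\delta$
correspond to the responses $h_n\wedge h_n(\delta)$ and $h\wedge h(\delta)$. For a
bounded response $f$,
\[
Y_f(u)=\int_0^{f(0)}\big(L(u)-L(u-y_f(z))\big)\dd z,
\]
where $y_f(z)$ is the length of $\{f>z\}$ and $L=0$ on the negative half-line. For our
truncated responses these lengths converge for almost every $z$. Since the limit $L$ is
continuous, $(a_nL_n,a_nY_n^\delta)$ converges in law to $(L,Y^\delta)$, locally
uniformly. By the proof of Theorem \ref{cont}, $Y^\delta\uparrow Y$ locally uniformly as
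$\delta\to0+$.

By Corollary \ref{moments}, \eqref{quant}, Lemma \ref{pass}(c) and subadditivity of the
renewal functions, condition \eqref{tight} is equivalent to
\begin{equation}\label{negl}
\lim_{\delta\to0+}\limsup_{n\to\infty}
\PP\Big\{a_n\sup_{u\le T}\big(Y_n(u)-Y_n^\delta(u)\big)>\eta\Big\}=0
\quad\text{for all }T,\eta>0 .
\end{equation}
Clearly \eqref{negl} implies $a_nY_n\Rightarrow Y$. Conversely, suppose that
$a_nY_n\Rightarrow Y$, and let $(L,Z)$ be a subsequential limit of $(a_nL_n,a_nY_n)$.
Then $Z\ge Y^\delta$ for every $\delta$, so $Z\ge Y$. Since $Z$ and $Y$ have the same
law, $Z=Y$ a.s. Hence $a_n(Y_n-Y_n^\delta)\Rightarrow Y-Y^\delta$, which gives
\eqref{negl}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{heavy}]
We use Karamata's Tauberian theorem and Potter's bounds \cite{BGT}. The former gives
$\Phi(1/t)\sim1/G(t)\sim\Gamma(1-\alpha)\PP\{\xi>t\}$.

(a) Put $p=\log\log G(t)\sim\log\log t$ and $\kappa(t)=ph(t)/\Phi(p/t)$. Fix
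$\delta=2^{-k}$, and substitute $\theta\Phi(p/t)/h(t)$ for $\theta$ in \eqref{norm}. The
function $\Psi$ varies regularly at zero with index $1/\alpha$, and the expression being
minimized is convex in $1/\theta$. Therefore
\[
\frac{\|h\1_{(\delta t,t]}\|_p}{\kappa(t)}\to
\inf_{\theta>0}\frac1\theta\Big(1+\theta^{1/\alpha}\int_\delta^1y^{\beta/\alpha}\dd y\Big),
\qquad t\to\infty .
\]
As $\delta\to0$, the right side tends to
$(\alpha+\beta)^{-\alpha}(1-\alpha)^{\alpha-1}=\Gamma(1-\alpha)c_{\alpha,\beta}$.

Clearly $V(t,p)\ge\|h\1_{(\delta t,t]}\|_p$. For the reverse bound let $v$ be
$(t,p)$-admissible. Then $\int_{\delta t}^thv\le\|h\1_{(\delta t,t]}\|_{p+k}$. For
$x=2^{-j}t\ge p$, the inequality $v\Phi(p/x)\le J(v)+p/x$ and Potter's bounds give
\[
\int_{x/2}^xhv\le h(x/2)\frac{2p+j+1}{\Phi(p/x)}
\le C'(j+1)2^{-j(\alpha+\beta)/2}\kappa(t),
\]
where $C'$ depends on $\xi$ and $h$. The sum over $j\ge k$ is a small multiple of
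$\kappa(t)$ when $k$ is large. Finally, Lemma \ref{Vprop}(a) and $G\ge1$ give
$\int_0^{p}hv=O(p\log t)=o(\kappa(t))$.

Thus $b(t)\sim\Gamma(1-\alpha)c_{\alpha,\beta}\kappa(t)$. Potter's bounds also give
$\mu(t)=O(h(t)G(t))=o(\kappa(t))$. Apply Theorem \ref{lil}.

(b) Here $\mu(\infty)<\infty$, so $\|h\|_p<\infty$ by Lemma \ref{Vprop}(b). Since
$\|h\|_{ap}\le a\|h\|_p$ for $a\ge1$, it suffices to consider $t=2^j$. We have
$V(t,p)\le\|h\|_{p+\log G(t)}$ and $\log G(t)\sim\alpha\log t$. So \eqref{sharp} with
$p=\eps j$ and the Borel--Cantelli lemma give the upper bound.

For the lower bound apply Lemma \ref{pass}(d) with $R=t$, $r=t^\eps$,
$p=(1-3\eps)\log G(t)$ and $K=\lceil G(t)^{1-2\eps}\rceil$, where $\eps$ is small. The
resulting probabilities are summable in $j$. So a.s., eventually,
\[
M(t)\ge Q(r,p)\ge(1-\eps)\|h\1_{(0,r]}\|_p-C_\eps\mu(\infty).
\]
By Lemma \ref{Vprop}(b),
\[
\|h\1_{(r,\infty)}\|_p\le2(p+1)\int h(r+y)\dd U(y)=O\big(p\,r^{(\alpha+\beta)/2}\big)\to0 .
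\]
Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Remark \ref{examples}]
The first formula is a direct evaluation of \eqref{norm}.

For the second, the substitution $v(y)\mapsto v(y/p)$ shows that the norm of $y^\beta$
is proportional to $p^{1+\beta}$. It is finite because $\Psi(x)=O(x)$ at infinity and
$-1<\beta<-\alpha$. Since $J(v)=\infty$ for large $v$, a bounded interval contributes
$O(1)$. So $h$ may be replaced by $y^\beta$.

In the third case $\Phi(\lambda)\sim\gamma\log\lambda$ at infinity. The choice
$\theta=(1-\eps)\gamma\log p/h(0)$ in \eqref{norm} gives $\int\Psi(\theta h)=o(p)$, and
hence the upper bound. The lower bound follows, on letting $\delta\to0$, from
\[
\|h\|_p\ge h(\delta)\inf_{\lambda>0}\frac{p+\lambda\delta}{\Phi(\lambda)}
\sim\frac{h(\delta)\,p}{\gamma\log p}.\qedhere
\]
\end{proof}

\section{Appendix}

As before, $H(r)=\log(G(T)/G(r))$.

\begin{lemma}\label{Vprop}
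Let $p\ge1$, $a\ge1$ and $k>0$.
\begin{itemize}
\item[\rm(a)] If $I$ is an interval of length at most $x$, then
$\int_Iv\le G(x)\big(1+\int_IJ(v)\big)$.
\item[\rm(b)] If $f\ge0$ is nonincreasing, then $\|f\|_k\le2(k+1)\int f\dd U$.
\item[\rm(c)] If $v$ is $(T,p)$-admissible and $0<x\le T$, then
$\int_0^xv\le C(p+H(x))G(x)$.
\item[\rm(d)] $V$ is nondecreasing in both arguments. Moreover $V(T,ap)\le aV(T,p)$ and
$V(aT,p)\le aV(T,p+\log a)$.
\item[\rm(e)] $V(T,p+k)\le V(T,p)+2(k+1)\mu(T)$. If $H(r)=k$ with $r>0$, then
$V(T,1)\le V(r,1)+C(k+1)\mu(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Integrate $v\Phi(1/x)\le J(v)+1/x$ over $I$, and use \eqref{G}.

(b) If the interval $\{f>z\}$ has length $x>0$, then $G(x)\le2U([0,x))$. Apply (a) to
this interval and integrate over $z$.

(c) Cut $(0,x]$ at the points where $G=e^{-j}G(x)$, $j\ge1$. By (a) and \eqref{adm}, the
piece with right end at level $j\ge0$ contributes at most $e^{-j}G(x)(p+H(x)+j+2)$.

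(d) Monotonicity is clear. If $v$ is $(T,ap)$-admissible, then $v/a$ is
$(T,p)$-admissible. If $v$ is $(aT,p)$-admissible, then $v(a\,\cdot)$ is
$(T,p+\log a)$-admissible by \eqref{G}, and
$\int_0^Th(y)v(ay)\dd y\ge a^{-1}\int_0^{aT}hv$.

(e) Let $v$ be $(T,p+k)$-admissible, and put
$\rho=\inf\{y>0:\int_y^TJ(v)\le k\}$. Then $v\1_{(0,\rho]}$ is $(T,p)$-admissible, and
$\int_\rho^Thv\le2(k+1)\mu(T)$ by (b). For the second claim let $v$ be
$(T,1)$-admissible. Its restriction to $(0,r]$ is $(r,1+k)$-admissible, and
$\int_r^TJ(v)\le1+k$. Apply the first claim and (b).
\end{proof}

\begin{lemma}\label{part}
Suppose that the nonzero values of $h$ lie in a compact subset of $(0,\infty)$. Then
there are points $T=x_0>x_1>\cdots$ satisfying \eqref{grid} with $q_m=h(x_{m+1})$. If
$G(0)>0$, the sequence is finite and ends at $0$. Otherwise it is infinite and tends
to $0$.
\end{lemma}

\begin{proof}
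Cut $[0,T)$ into the sets $\{h=0\}$ and $\{(1-\eps)^{k+1}<h\le(1-\eps)^k\}$,
$k\in\mathbb Z$. The nonempty ones are finitely many intervals of the form $[x',x)$. Cut
further at the points where $H$ is a positive integer. The first two properties in
\eqref{grid} then hold.

Let $y_k$ be the right end of the $k$-th level set, if that set is nonempty. The sum of
$G(x_m)$ over the intervals $[x_{m+1},x_m)$ contained in it is at most
$3G(y_k)\le6U([0,y_k))$. Since $h>(1-\eps)^{k+1}$ on $[0,y_k)$,
\[
\sum_mq_mG(x_m)\le6\int_{[0,T]}\ \sum_{k:\,(1-\eps)^{k+1}<h(y)}(1-\eps)^k\dd U(y)
\le\frac{6\mu(T)}{\eps(1-\eps)} .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} {\sc Barlow, M.~T.} (1988). Necessary and sufficient conditions for the
continuity of local time of L\'evy processes. {\em Ann. Probab.} {\bf 16}, 1389--1427.

\bibitem{BK} {\sc Bass, R.~F. and Khoshnevisan, D.} (1992). Local times on curves and
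uniform invariance principles. {\em Probab. Theory Related Fields} {\bf 92}, 465--492.

\bibitem{BGT} {\sc Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L.} (1989).
{\it Regular variation}. Cambridge University Press.

\bibitem{BoKu} {\sc Bovier, A. and Kurkova, I.} (2004). Derrida's generalized random
energy models 2: models with continuous hierarchies. {\em Ann. Inst. H. Poincar\'e
Probab. Statist.} {\bf 40}, 481--495.

\bibitem{CCP} {\sc Capocaccia, D., Cassandro, M. and Picco, P.} (1987). On the existence
of thermodynamics for the generalized random energy model. {\em J. Statist. Phys.}
{\bf 46}, 493--505.

\bibitem{DO} {\sc Doney, R.~A. and O'Brien, G.~L.} (1991). Loud shot noise.
{\em Ann. Appl. Probab.} {\bf 1}, 88--103.

\bibitem{FP1} {\sc Fristedt, B.~E. and Pruitt, W.~E.} (1971). Lower functions for
increasing random walks and subordinators. {\em Z. Wahrsch. Verw. Geb.} {\bf 18},
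167--182.

\bibitem{FP2} {\sc Fristedt, B.~E. and Pruitt, W.~E.} (1972). Uniform lower functions
for subordinators. {\em Z. Wahrsch. Verw. Geb.} {\bf 24}, 63--70.

\bibitem{Haw} {\sc Hawkes, J.} (1971). A lower Lipschitz condition for the stable
subordinator. {\em Z. Wahrsch. Verw. Geb.} {\bf 17}, 23--32.

\bibitem{HT} {\sc Hsing, T. and Teugels, J.~L.} (1989). Extremal properties of shot
noise processes. {\em Adv. Appl. Probab.} {\bf 21}, 513--525.

\bibitem{HM} {\sc Hudzik, H. and Maligranda, L.} (2000). Amemiya norm equals Orlicz norm
in general. {\em Indag. Math. (N.S.)} {\bf 11}, 573--585.

\bibitem{I} {\sc Iksanov, A.} (2013). Functional limit theorems for renewal shot noise
processes with increasing response functions. {\em Stoch. Proc. Appl.} {\bf 123},
1987--2010.

\bibitem{IJ} {\sc Iksanov, A. and Jedidi, W.} (2024). A law of the iterated logarithm
for the number of blocks in regenerative compositions generated by gamma-like
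subordinators. arXiv:2406.08370.

\bibitem{IKMS} {\sc Iksanov, A., Kabluchko, Z., Marynych, A. and Shevchenko, G.} (2017).
Fractionally integrated inverse stable subordinators. {\em Stoch. Proc. Appl.}
{\bf 127}, 80--106. arXiv:1602.07485.

\bibitem{IMM} {\sc Iksanov, A., Marynych, A. and Meiners, M.} (2014). Limit theorems for
renewal shot noise processes with eventually decreasing response functions.
{\em Stoch. Proc. Appl.} {\bf 124}, 2132--2170.

\bibitem{JP} {\sc Jain, N.~C. and Pruitt, W.~E.} (1987). Lower tail probability
estimates for subordinators and nondecreasing random walks. {\em Ann. Probab.} {\bf 15},
75--101.

\bibitem{Lat} {\sc Lata{\l}a, R.} (1997). Estimation of moments of sums of independent
real random variables. {\em Ann. Probab.} {\bf 25}, 1502--1513.

\bibitem{Mal} {\sc Mallein, B.} (2015). Maximal displacement of a branching random walk
in time-inhomogeneous environment. {\em Stoch. Proc. Appl.} {\bf 125}, 3958--4019.

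\bibitem{MR} {\sc Marcus, M.~B. and Rosen, J.} (1996). Gaussian chaos and sample path
properties of additive functionals of symmetric Markov processes. {\em Ann. Probab.}
{\bf 24}, 1130--1177.

\bibitem{McC} {\sc McCormick, W.~P.} (1997). Extremes for shot noise processes with heavy
tailed amplitudes. {\em J. Appl. Probab.} {\bf 34}, 643--656.

\bibitem{Riv} {\sc Rivero, V.} (2003). A law of iterated logarithm for increasing
self-similar Markov processes. {\em Stoch. Stoch. Rep.} {\bf 75}, 443--472.

\end{thebibliography}
\end{document}
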